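\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\bz}{\bar{z}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the holomorphic Morse inequalities for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Puchol showed that Demailly's holomorphic Morse inequalities remain valid on compact complex
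orbifolds. We give a short proof of this theorem which quotes nothing beyond Hodge theory for a
fixed bundle. Pairing the eigenforms of the Kodaira Laplacian with explicit Gaussians bounds the
size of the heat kernel by a constant plus a small multiple of itself. This one inequality gives
both a uniform bound, singular points included, and the limit at every regular point. The
inequalities for manifolds are not assumed, and are reproved as a special case.
\end{abstract}

\section{Introduction}

The classical Morse inequalities compare the Betti numbers of a compact manifold with the numbers
of critical points of a Morse function. Witten \cite{Witten} read them off the low spectrum of a
deformed Laplacian, which for large values of the parameter resembles a sum of harmonic
oscillators. Demailly \cite{De85} found a complex counterpart, in which the cohomology of the
powers $L^p$ of a holomorphic Hermitian line bundle is controlled by integrals of the curvature of
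$L$. His first application was a sharpening of Siu's solution of the Grauert--Riemenschneider
conjecture.

Several proofs are known on manifolds. Demailly counted eigenvalues of the Kodaira Laplacian.
Bismut \cite{Bismut} used the heat kernel and found its limit by probabilistic means. Analytic
derivations of this limit are due to Bouche \cite{Bouche}, Demailly \cite{De91}, Ma and Marinescu
\cite{MM}, and Ma, Marinescu and Zelditch \cite{MMZ}. The most elementary proof that we know is
Berman's \cite{Berman}, which rescales forms of low energy and applies elliptic estimates to them.
The methods of \cite{Berman} and \cite{MM} have recently been extended to sequences of line bundles,
in \cite{Chiang} and \cite{LMMW} respectively.

The inequalities for general compact complex orbifolds were established by Puchol \cite{Puchol},
who deduced from them a criterion for an orbifold to be Moishezon. His proof goes through a precise
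description of the heat kernel near the singular set. The purpose of this paper is to prove his
inequalities by a direct argument, in which the singularities cost only a finite sum over a group.

\medskip

Here is the statement. Throughout, $M$ is a compact complex orbifold of dimension $n\geq1$, and $L$
and $E$ are holomorphic Hermitian orbifold bundles on $M$, with $L$ of rank one. As in
\cite{Puchol}, both bundles are taken to be proper (see Section \ref{sec-def} and Remark
\ref{rem-proper}). We write $R^L$ for the Chern curvature of $L$, and $M(q)$ for the set where $R^L$
has $q$ negative and $n-q$ positive eigenvalues. Put $M(\leq q)=M(0)\cup\dots\cup M(q)$.

\begin{theorem}[Puchol]\label{thm-main}
For $0\leq q\leq n$ and $p\to\infty$,
\begin{equation}\label{eq-strong}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)\leq
\rk(E)\frac{p^n}{n!}\int_{M(\leq q)}(-1)^q\Big(\frac{\ic}{2\pi}R^L\Big)^n+o(p^n),
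\end{equation}
and equality holds when $q=n$. Consequently,
\begin{equation}\label{eq-weak}
\dim H^q(M,L^p\otimes E)\leq
\rk(E)\frac{p^n}{n!}\int_{M(q)}(-1)^q\Big(\frac{\ic}{2\pi}R^L\Big)^n+o(p^n).
\end{equation}
\end{theorem}

The proof has two steps. To state them, fix a positive $(1,1)$-form $\omega$ on $M$ and put
$dv=\omega^n/n!$. At a lift of a point $x$ to a chart there are holomorphic coordinates in which
\begin{equation}\label{eq-diag}
\omega_x=\frac{\ic}{2}\sum_j dz_j\wedge d\bz_j,\qquad R^L_x=\sum_j a_j(x)\,dz_j\wedge d\bz_j .
\end{equation}
We normalise the metric on $(0,\bullet)$-forms so that the $d\bz_J$, $J\subset\{1,\dots,n\}$, are
then orthonormal at that point. Let $\db_p$ be the Dolbeault operator of $L^p\otimes E$, let
$\db_p^*$ be its formal adjoint, and let $\square_p=(\db_p+\db_p^*)^2$. Given $p$ and $q$, take an
orthonormal basis $(s_i)_{i\geq1}$ of eigenforms of $\square_p$ in bidegree $(0,q)$, with
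eigenvalues $\lambda_i$. The pointwise trace and the total trace of the heat kernel are
\begin{equation}\label{eq-K}
K_{p,q}(t,x)=\sum_i e^{-t\lambda_i}|s_i(x)|^2,\qquad
\Tr_q e^{-t\square_p}=\sum_i e^{-t\lambda_i}=\int_M K_{p,q}(t,x)\,dv(x).
\end{equation}
We take these series of nonnegative terms as definitions.

The first step is Bismut's inequality \cite{Bismut}, also used in \cite{Puchol}. Its proof is a few
lines of linear algebra, which we recall in Section \ref{sec-proof}.

\begin{theorem}\label{thm-trace}
Let $p\geq1$ and $t>0$ be such that the traces below are finite. For $0\leq q\leq n$,
\[
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)\leq\sum_{j=0}^q(-1)^{q-j}\Tr_j e^{-t\square_p},
\]
and the two sides are equal when $q=n$.
\end{theorem}

The second step contains all the analysis. For $t>0$, $b\in\R$ and $J\subset\{1,\dots,n\}$, set
\begin{equation}\label{eq-gamma}
\gamma_t(b)=\frac{b}{1-e^{-tb}},\quad \gamma_t(0)=\frac1t,\qquad\qquad
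a_j^J=\begin{cases}-a_j&\text{if }j\in J,\\ \phantom{-}a_j&\text{if }j\notin J.\end{cases}
\end{equation}

\begin{theorem}\label{thm-heat}
Fix $u>0$ and $0\leq q\leq n$. There are $C$ and $p_0$ such that $K_{p,q}(u/p,x)\leq Cp^n$ for all
$p\geq p_0$ and all $x\in M$. At every regular point $x$,
\begin{equation}\label{eq-limit}
\lim_{p\to\infty}p^{-n}K_{p,q}(u/p,x)=
\ell_q(u,x):=\rk(E)\sum_{|J|=q}\ \prod_{j=1}^n\frac{\gamma_u(a_j^J(x))}{\pi}.
\end{equation}
\end{theorem}

To prove Theorem \ref{thm-heat}, we attach to each point a Gaussian form $f_t$ that solves the heat
equation to leading order, and we compare $\langle s_i,f_t\rangle$ with $e^{-t\lambda_i}s_i(x)$. The
$L^2$ bound on the error $(\partial_t+\square_p)f_t$ is not integrable at $t=0$. The classical
remedy is to add correction terms to $f_t$ or to sum a Volterra series. We use instead the $L^1$
bound, which is integrable. Its price is the supremum of the very kernel that we want to estimate,
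but this supremum comes with a factor $p^{-1/2}$ and can be absorbed. Parseval's identity then gives
\eqref{eq-limit}.

The proof in \cite{Puchol} uses finite propagation speed, Bismut's Lichnerowicz formula, the
off-diagonal estimates of Dai, Liu and Ma \cite{DLM}, and an expansion along the fixed locus of each
element of each isotropy group. None of these appears here. Berman's proof, which is written for
manifolds, uses G{\aa}rding and Sobolev inequalities uniformly in $p$, Rellich compactness, a study
of the $L^2$ harmonic forms of a model on $\C^n$, and separate arguments for the upper and lower
bounds. We need none of these either. Elliptic theory enters only through the Hodge theorem for each
fixed $p$, on which those proofs also rely. Uniformity in $p$ comes from integrals of explicit
Gaussians, and the single estimate \eqref{eq-key} yields the uniform bound and both halves of the
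limit, whether or not $R^L$ is degenerate.

The ingredients are classical, and our contribution is the way in which they are combined. Our
Gaussian is Mehler's kernel, which underlies the heat equation proofs cited above; those of
\cite{Bouche,De91} are the closest in spirit. Approximate solutions and Duhamel's formula belong to
the parametrix method \cite[Chapter 2]{BGV}, and on orbifolds it is standard to sum them over the
local group \cite{DGGW}. The weights of Section \ref{sec-loc} are a simple form of Getzler's grading
\cite{Getzler}; see \cite{LH} for other variants. The local frames, the formula for the model
Laplacian, and the plan of integrating a pointwise limit under a uniform bound are as in
\cite{Berman}. Absorbing a time-weighted supremum is a familiar device for parabolic equations, see
for instance \cite{Kato}.

\begin{remark}
The statement of Theorem \ref{thm-heat} is not new: it follows from \cite[Theorems 3 and
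4]{Puchol}. Those theorems also control derivatives and give the profile of the kernel near the
singular set. We neither use nor reprove this finer information.
\end{remark}

Section \ref{sec-back} collects the facts on orbifolds that we need. Theorem \ref{thm-heat} is
proved in Section \ref{sec-heat}, and Theorems \ref{thm-trace} and \ref{thm-main} in Section
\ref{sec-proof}.

\section{Background on orbifolds}\label{sec-back}

\subsection{Definitions}\label{sec-def}

We refer to \cite[Section 5.4]{MM} for the formalism of atlases. Each point of $M$ has a
neighbourhood $U=\wU/G$, where $\wU\subset\C^n$ is open and connected and $G$ is a finite group of
biholomorphisms of $\wU$. A \emph{proper} orbifold bundle is given in each such chart by a
$G$-equivariant vector bundle. Smooth sections, forms and metrics are given by smooth $G$-invariant
objects on the charts, and we use the same letter for an object and its lift. The integral over $M$
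of a top-degree form supported in $U$ is $|G|^{-1}$ times its integral over $\wU$.

A point is \emph{regular} if its lifts have trivial stabiliser. The fixed points of an element
$g\neq1$ form a proper analytic subset of $\wU$, so almost every point of $M$ is regular.

\subsection{Dolbeault cohomology}

The groups $H^q(M,L^p\otimes E)$ are the cohomology groups of $\db_p$ on smooth $(0,\bullet)$-forms.
The only result that we quote is the following standard one; see \cite{Baily} and
\cite[Section 2]{Ma}.

\begin{theorem}[Hodge theory]\label{thm-hodge}
Fix $p$ and $q$. The space of square integrable $(0,q)$-forms on $M$ with values in $L^p\otimes E$
has an orthonormal basis of smooth eigenforms of $\square_p$. The eigenvalues are nonnegative and
have finite multiplicity, and the kernel of $\square_p$ is isomorphic to $H^q(M,L^p\otimes E)$.
\end{theorem}

\subsection{From a chart to the orbifold}

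Let $f$ be a smooth compactly supported form on $\wU$ with values in $L^p\otimes E$, not necessarily
invariant. Then $f^G=\sum_{g\in G}g\cdot f$ is invariant, and extends by zero to a smooth form on
$M$. The group acts by isometries and commutes with $\square_p$. Hence, for every smooth form $s$ on
$M$,
\begin{equation}\label{eq-sym}
\square_p(f^G)=(\square_pf)^G,\qquad
\langle s,f^G\rangle_M=\langle s,f\rangle_{\wU},\qquad
\|f^G\|_{L^1(M)}\leq\|f\|_{L^1(\wU)} .
\end{equation}
Taking $s=f^G$ gives
\begin{equation}\label{eq-sym2}
\|f^G\|^2_{L^2(M)}=\sum_{g\in G}\langle g\cdot f,f\rangle_{\wU}\leq|G|\,\|f\|^2_{L^2(\wU)} .
\end{equation}

\section{Convergence of the heat kernel}\label{sec-heat}

In this section $u>0$ and $q$ are fixed. The letter $C$ denotes constants that depend only on $u$
and on the geometric data. They never depend on $p$, on the time, on the point $x$, or on the
integer $N$ of Section \ref{sec-concl}.

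\subsection{Localisation}\label{sec-loc}

Cover $M$ by the images of finitely many closed balls, each lying in a chart and having a
neighbourhood on which $L$ and $E$ admit holomorphic frames. Fix such frames. For each $x\in M$,
regular or not, choose a lift $\tx$ in one of the balls, and let $(G,\wU)$ be the corresponding
chart.

Take affine coordinates $z$ centred at $\tx$ in which \eqref{eq-diag} holds. Change the frame
$(e_\mu)$ of $E$ by a constant matrix to make it orthonormal at $0$. Write $|e_L|^2=e^{-\phi}$ for
the frame $e_L$ of $L$, so that $R^L=\partial\db\phi$. By Taylor's formula,
$\phi=2\operatorname{Re}Q+\sum a_j|z_j|^2+O(|z|^3)$, where $a_j=a_j(x)$ and $Q$ is a holomorphic
polynomial of degree at most two. After replacing $e_L$ by $e^Qe_L$, we have
\begin{equation}\label{eq-phi}
\phi(z)=\sum_j a_j|z_j|^2+O(|z|^3).
\end{equation}
These choices do not depend on $p$. They need not be continuous in $x$ or compatible with $G$.

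The frame $d\bz_J\otimes(e^{\phi/2}e_L)^p\otimes e_\mu$ identifies forms near $\tx$ with functions
taking values in a Hermitian vector space $V$ with orthonormal basis $(v_{J,\mu})$. Since
$e^{\phi/2}e_L$ has norm one, the $L^2$ product on the chart becomes
$\int\langle\Gamma f,f'\rangle_V\,dz$. Here $dz$ is Lebesgue measure, and $\Gamma(z)$ is a positive
Hermitian matrix, independent of $p$, with $\Gamma(0)=\Id$. Let $\varepsilon_j\in\End(V)$ be
exterior multiplication by $d\bz_j$, and let $\iota_j$ be its adjoint in $V$. Then
\begin{equation}\label{eq-dbar}
\db_p=\sum_j\varepsilon_j\Big(\partial_{\bz_j}+\frac p2\frac{\partial\phi}{\partial\bz_j}\Big),\qquad
\db_p^*=\Gamma^{-1}\sum_j\iota_j\Big(-\partial_{z_j}+\frac p2\frac{\partial\phi}{\partial z_j}\Big)\Gamma .
\end{equation}

By compactness of the balls, the linear changes made above, their inverses, and the coefficients of
$Q$ are bounded independently of $x$. So there is $\delta>0$, independent of $x$, such that
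everything is defined on $\{|z|\leq\delta\}$. On this set each derivative of $\phi$ and of
$\Gamma^{\pm1}$ is bounded uniformly in $x$, and $dv$ and the pointwise norm of forms are uniformly
comparable to $dz$ and the norm of $V$. Fix a smooth real function $\chi$ with compact support in
$\{|z|<\delta\}$ and $\chi(0)=1$.

Replacing $\Gamma$ by $\Id$ and $\phi$ by its quadratic part turns $D_p=\db_p+\db_p^*$ into
\[
D_p^0=\sum_j(\varepsilon_jA_j+\iota_jA_j^*),\qquad
A_j=\partial_{\bz_j}+\frac{pa_j}{2}z_j,\qquad A_j^*=-\partial_{z_j}+\frac{pa_j}{2}\bz_j .
\]
Put $\square_p^0=(D_p^0)^2$. We keep track of the error by counting weights.

\begin{definition}
An operator on $\{|z|\leq\delta\}$ has \emph{weight $\leq w$} if it is a sum of terms
$p^mh(z)Z^\beta\partial^\alpha$, over a finite set of indices independent of $p$ and $x$, with
$m\geq0$ and $2m+|\alpha|-|\beta|\leq w$. Here $Z^\beta$ and $\partial^\alpha$ are a monomial and a
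derivative in the real coordinates, and $h$ is a smooth $\End(V)$-valued function, independent of
$p$, which is bounded uniformly in $x$ together with each of its derivatives.
\end{definition}

\begin{lemma}\label{lem-weight}
The operator $W=\square_p\circ\chi-\chi\circ\square_p^0$ has weight $\leq1$.
\end{lemma}

\begin{proof}
Weights add under composition, by the Leibniz rule. By Taylor's formula and \eqref{eq-phi}, the
functions $\Gamma^{\pm1}-\Id$ and $\chi-1$ have weight $\leq-1$, while
$p(\partial\phi/\partial\bz_j-a_jz_j)$ and its conjugate have weight $\leq0$. So \eqref{eq-dbar}
shows that $D_p$ and $D_p^0$ have weight $\leq1$ and that $D_p-D_p^0$ has weight $\leq0$. It remains
to write
\[
W=D_p^2\circ(\chi-1)+D_p(D_p-D_p^0)+(D_p-D_p^0)D_p^0+(1-\chi)(D_p^0)^2 . \qedhere
\]
\end{proof}

\subsection{Gaussian forms}

We record two elementary inequalities. With $b^+=\max(b,0)$, we have
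$\gamma_t(b)-b^+=|b|/(e^{t|b|}-1)$ and $\gamma_t(b)-\frac b2=\frac b2\coth\frac{tb}2$ for $b\neq0$.
Hence, for all $b\in\R$,
\begin{equation}\label{eq-gammabound}
0<\gamma_t(b)-b^+\leq\frac1t,\qquad \gamma_t(b)-\frac b2\geq\frac1t .
\end{equation}

Fix a basis vector $v=v_{J,\mu}$ with $|J|=q$, put $b_j=pa_j^J$, and define Mehler's Gaussian
\[
k_t(z)=\prod_{j=1}^n\frac{\gamma_t(b_j)}{\pi}\,
\exp\Big(-\Big(\gamma_t(b_j)-\frac{b_j}2\Big)|z_j|^2\Big).
\]

\begin{lemma}\label{lem-mehler}
We have $(\partial_t+\square_p^0)(k_tv)=0$. Moreover $\int_{\C^n}k_t\,dz\to1$ as $t\to0$, and
$\int_{\C^n}k_t^2\,dz=\prod_j\big(\gamma_{2t}(b_j)/\pi\big)$.
\end{lemma}

\begin{proof}
The $n$ summands of $D_p^0$ anticommute, so
$\square_p^0=\sum_j(\varepsilon_j\iota_jA_jA_j^*+\iota_j\varepsilon_jA_j^*A_j)$. On multiples of
$v$, the $j$-th term acts as $A_jA_j^*$ if $j\in J$ and as $A_j^*A_j$ otherwise. Since
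$z_j\partial_{z_j}k_t=\bz_j\partial_{\bz_j}k_t$, in both cases it acts on $k_t$ as
\[
-\partial_{z_j}\partial_{\bz_j}+\frac{b_j^2}{4}|z_j|^2-\frac{b_j}{2}.
\]
It is therefore enough to treat one factor $k=\frac\gamma\pi e^{-(\gamma-b/2)|z|^2}$, with $z\in\C$
and $\gamma=\gamma_t(b)$. Differentiating, we find
\[
\Big(-\partial_z\partial_{\bz}+\frac{b^2}4|z|^2-\frac b2\Big)k=(\gamma-b)(1-\gamma|z|^2)k,\qquad
\partial_tk=\frac{\partial_t\gamma}{\gamma}(1-\gamma|z|^2)k .
\]
These add up to zero because $\partial_t\gamma=-\gamma(\gamma-b)$. Finally,
$\int k=\gamma/(\gamma-b/2)$ tends to $1$ as $t\to0$, and
$\pi\int k^2=\gamma^2/(2\gamma-b)=\gamma_{2t}(b)$.
\end{proof}

We now define smooth $(0,q)$-forms on $M$, depending on $p$, $x$ and $v$, by
\[
f_t=(\chi k_tv)^G,\qquad r_t=(\partial_t+\square_p)f_t .
\]

\begin{lemma}\label{lem-gauss}
These forms have the following properties.
\begin{enumerate}
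\item[(a)] For $0<t\leq u/p$,
\[
\|f_t\|_{L^2}\leq Ct^{-n/2},\qquad \|r_t\|_{L^1}\leq Ct^{-1/2},\qquad
\|r_t\|_{L^2}\leq Ct^{-(n+1)/2}.
\]
\item[(b)] For fixed $p$ and every smooth form $s$ on $M$, we have
$\langle s,f_t\rangle\to\langle s(\tx),v\rangle$ as $t\to0$.
\item[(c)] If $x$ is regular, then
$p^{-n}\|f_{u/p}\|_{L^2}^2\to\prod_j\big(\gamma_{2u}(a_j^J)/\pi\big)$ as $p\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p\leq u/t$, hence $|b_j|\leq C/t$. By \eqref{eq-gammabound}, $0<\gamma_t(b_j)\leq C/t$
and $1/t\leq\gamma_t(b_j)-b_j/2\leq C/t$. Therefore
$|\partial^\alpha k_t|\leq Ct^{-n-|\alpha|/2}(1+|z|/\sqrt t)^{|\alpha|}e^{-|z|^2/t}$, and for each
fixed $m,\alpha,\beta$,
\begin{equation}\label{eq-gaussbound}
|p^mZ^\beta\partial^\alpha k_t|\leq Ct^{-n-(2m+|\alpha|-|\beta|)/2}\,e^{-|z|^2/(2t)} .
\end{equation}
By \eqref{eq-sym} and Lemma \ref{lem-mehler}, $r_t=(W(k_tv))^G$. As $t\leq u$, Lemma
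\ref{lem-weight} and \eqref{eq-gaussbound} give
\begin{equation}\label{eq-ptwise}
0<k_t\leq Ct^{-n}e^{-|z|^2/(2t)},\qquad |W(k_tv)|\leq Ct^{-n-1/2}e^{-|z|^2/(2t)} .
\end{equation}
Integrate these bounds and their squares, and apply \eqref{eq-sym} and \eqref{eq-sym2}.

(b) By \eqref{eq-sym}, $\langle s,f_t\rangle=\int\chi\langle\Gamma s,v\rangle_V\,k_t\,dz$. By Lemma
\ref{lem-mehler} and \eqref{eq-ptwise}, $k_t$ is an approximate identity as $t\to0$, and
$\chi(0)\Gamma(0)=\Id$.

(c) Apply the identity in \eqref{eq-sym2} to $f=\chi k_{u/p}v$ and divide by $p^n$. The term $g=1$
is $\int\chi^2\langle\Gamma v,v\rangle_V\,p^{-n}k_{u/p}^2\,dz$. Since
$\gamma_{2u/p}(pa)=p\gamma_{2u}(a)$, the measure $p^{-n}k_{u/p}^2\,dz$ has total mass
$\prod_j(\gamma_{2u}(a_j^J)/\pi)$, and by \eqref{eq-ptwise} it concentrates at $0$. So this term has
the stated limit. If $g\neq1$, then $\tx$ and $g\tx$ have disjoint neighbourhoods. By
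\eqref{eq-ptwise} there is $\eta>0$, depending on $x$, such that at each point of $\wU$ one of $|f|$
and $|g\cdot f|$ is at most $Cp^ne^{-\eta p}$, while the other is at most $Cp^n$. Hence
$\langle g\cdot f,f\rangle_{\wU}\to0$.
\end{proof}

\subsection{Conclusion}\label{sec-concl}

\begin{proof}[Proof of Theorem \ref{thm-heat}]
Since $u$ is arbitrary, it suffices to prove the theorem with $2u$ in place of $u$. Let
$0<t\leq u/p$. As $\square_p$ is symmetric, the derivative of
$\tau\mapsto e^{\tau\lambda_i}\langle s_i,f_\tau\rangle$ is
$e^{\tau\lambda_i}\langle s_i,r_\tau\rangle$. Integrating, and using Lemma \ref{lem-gauss}(a) and
(b), we get
\begin{equation}\label{eq-duhamel}
\langle s_i,f_t\rangle-e^{-t\lambda_i}\langle s_i(\tx),v\rangle
=\int_0^te^{-(t-\tau)\lambda_i}\langle s_i,r_\tau\rangle\,d\tau .
\end{equation}

Fix $N\geq1$. For a sequence $(\xi_i)$ of numbers or vectors, write
$|\xi_i|_N=\big(\sum_{i\leq N}|\xi_i|^2\big)^{1/2}$. Set
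\[
S=\sup\big\{\,t^{n/2}\,|e^{-t\lambda_i}s_i(y)|_N\ :\ y\in M,\ 0<t\leq u/p\,\big\}.
\]
This number depends on $p$ and $N$. It is finite, because only finitely many smooth forms are
involved.

We estimate the integrand of \eqref{eq-duhamel} in two ways. For $\tau\leq t/2$, Minkowski's
integral inequality and Lemma \ref{lem-gauss}(a) give
\begin{align*}
\big|e^{-(t-\tau)\lambda_i}\langle s_i,r_\tau\rangle\big|_N
&\leq\int_M\big|e^{-(t-\tau)\lambda_i}s_i(y)\big|_N\,|r_\tau(y)|\,dv(y)\\
&\leq S\,(t/2)^{-n/2}\,\|r_\tau\|_{L^1}\leq CS\,t^{-n/2}\tau^{-1/2}.
\end{align*}
For $\tau\geq t/2$, we use $\lambda_i\geq0$ and Bessel's inequality instead:
\[
\big|e^{-(t-\tau)\lambda_i}\langle s_i,r_\tau\rangle\big|_N\leq\|r_\tau\|_{L^2}\leq Ct^{-n/2}\tau^{-1/2}.
\]
Since $\int_0^t\tau^{-1/2}d\tau\leq2\sqrt{u/p}$, it follows from \eqref{eq-duhamel} that
\begin{equation}\label{eq-key}
t^{n/2}\,\Big|\,\big|e^{-t\lambda_i}\langle s_i(\tx),v\rangle\big|_N-\big|\langle s_i,f_t\rangle\big|_N\Big|
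\leq\frac{C(1+S)}{\sqrt p}.
\end{equation}

By Bessel's inequality and Lemma \ref{lem-gauss}(a), $t^{n/2}|\langle s_i,f_t\rangle|_N\leq C$. The
vectors $v=v_{J,\mu}$ with $|J|=q$ form an orthonormal basis of the fibre in which the $s_i(\tx)$
lie. Summing \eqref{eq-key} over them and taking the supremum over $x$ and $t$, we obtain
\[
S\leq C_1+\frac{C_1}{\sqrt p}\,S
\]
with $C_1$ independent of $p$ and $N$. Thus $S\leq2C_1$ for all $p\geq4C_1^2$ and all $N$. Taking
$t=u/p$ and $N\to\infty$ gives $K_{p,q}(2u/p,x)\leq4C_1^2(p/u)^n$ on all of $M$, which is the
uniform bound.

Now put $S\leq2C_1$ and $t=u/p$ back into \eqref{eq-key}, and let $N\to\infty$. By Parseval's
identity,
\[
\Big(p^{-n}\sum_ie^{-2u\lambda_i/p}\,|\langle s_i(\tx),v\rangle|^2\Big)^{1/2}
=p^{-n/2}\|f_{u/p}\|_{L^2}+O(p^{-1/2}).
\]
If $x$ is regular, Lemma \ref{lem-gauss}(c) gives the limit of the right-hand side. Squaring and
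summing over $v$ yields $p^{-n}K_{p,q}(2u/p,x)\to\ell_q(2u,x)$.
\end{proof}

\section{Proof of the inequalities}\label{sec-proof}

The passage from the heat kernel to cohomology follows Bismut \cite{Bismut}.

\begin{proof}[Proof of Theorem \ref{thm-trace}]
Let $F_j^\lambda$ be the eigenspace of $\square_p$ in bidegree $(0,j)$ for the eigenvalue $\lambda$.
Both $\db_p$ and $\db_p^*$ commute with $\square_p$. For $\lambda>0$, the finite-dimensional complex
$(F^\lambda_\bullet,\db_p)$ thus has the contracting homotopy $\lambda^{-1}\db_p^*$, and is exact.
Therefore
\[
\sum_{j=0}^q(-1)^{q-j}\dim F_j^\lambda=\dim\db_p(F_q^\lambda),
\]
which is nonnegative, and zero when $q=n$. Multiply by $e^{-t\lambda}$ and sum over $\lambda>0$. By
Theorem \ref{thm-hodge}, the result is the right-hand side of the asserted inequality minus its
left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
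Fix $u>0$. By \eqref{eq-K} and Theorem \ref{thm-heat}, the traces $\Tr_je^{-u\square_p/p}$ are
finite for large $p$. Almost every point is regular, so dominated convergence gives
$p^{-n}\Tr_je^{-u\square_p/p}\to\int_M\ell_j(u,x)\,dv(x)$. By Theorem \ref{thm-trace},
\begin{equation}\label{eq-limsup}
\limsup_{p\to\infty}\,p^{-n}\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)
\leq\sum_{j=0}^q(-1)^{q-j}\int_M\ell_j(u,x)\,dv(x).
\end{equation}
When $q=n$, the upper limit is a limit and \eqref{eq-limsup} is an equality.

Now let $u\to\infty$. By \eqref{eq-gammabound}, $\gamma_u(b)\to b^+$ uniformly in $b$. The product
$\prod_k(a_k^J)^+$ vanishes unless $a_k<0$ for all $k\in J$ and $a_k>0$ for all $k\notin J$. So
$\ell_j(u,\cdot)$ converges uniformly to the function equal to $\rk(E)(-1)^j\pi^{-n}a_1\cdots a_n$
on $M(j)$ and to zero elsewhere. By \eqref{eq-diag},
\[
\pi^{-n}a_1\cdots a_n\,dv=\frac1{n!}\Big(\frac{\ic}{2\pi}R^L\Big)^n .
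\]
Hence the right-hand side of \eqref{eq-limsup} tends to
$\frac{\rk(E)}{n!}\int_{M(\leq q)}(-1)^q\big(\frac{\ic}{2\pi}R^L\big)^n$, while the left-hand side
does not depend on $u$. This proves \eqref{eq-strong}, with equality for $q=n$. For $q=0$,
\eqref{eq-weak} is the same as \eqref{eq-strong}. For $q\geq1$, it is the sum of \eqref{eq-strong}
in degrees $q$ and $q-1$.
\end{proof}

\begin{remark}\label{rem-proper}
Bundles that are not proper reduce to the case just treated. In that setting a finite group acts on
the fibres while fixing the chart pointwise, and every section of a bundle $F$ takes values in the
invariant subbundle $F^{\mathrm{pr}}$, which is proper. Suppose that $M$ is connected, and choose
$m\geq1$ such that $L^m$ is proper. For $p=mk+i$ with $0\leq i<m$, we have
$(L^p\otimes E)^{\mathrm{pr}}=(L^m)^k\otimes(L^i\otimes E)^{\mathrm{pr}}$. Theorem \ref{thm-main},
applied for each $i$, gives \eqref{eq-strong} and \eqref{eq-weak} with the rank of
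$(L^p\otimes E)^{\mathrm{pr}}$ in place of $\rk(E)$.
\end{remark}

\end{document}
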